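\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MD}{\MM_{\mathrm{Dol}}}
\newcommand{\MH}{\MM_{\mathrm{Hit}}}
\newcommand{\BD}{\overline{\MM}_{\mathrm{Dol}}}
\newcommand{\BH}{\overline{\MM}_{\mathrm{Hit}}}
\newcommand{\BDq}{\overline{\MM}_{\mathrm{Dol},q}}
\newcommand{\BHq}{\overline{\MM}_{\mathrm{Hit},q}}
\newcommand{\BXi}{\overline{\Xi}}
\newcommand{\CS}{\mathbb{C}^{*}}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
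\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\dM}{\delta^{\mathrm{Moc}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Compactified Kobayashi--Hitchin Map]
{The Compactified Kobayashi--Hitchin Map\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Mazzeo, Na and Wentworth showed that the Kobayashi--Hitchin map for $\SLC$
Higgs bundles, extended to the algebraic and analytic compactifications, is
discontinuous over part of the discriminant locus. We give a short proof of
their continuity and discontinuity theorems that needs no description of the
singular Hitchin fibers. Discontinuity comes from moving a zero of one entry of
the Higgs field, and continuity from the maximum principle for one commutator.
For irreducible spectral curves the argument determines exactly the points of
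continuity. It also reveals two exceptional cases that must be removed from the
original statements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 2$, with canonical bundle
$K$. Solving the self-duality equations \cite{Hit} gives a homeomorphism
\[
\Xi:\MD\longrightarrow\MH
\]
from the moduli space of polystable $\SLC$ Higgs bundles to the moduli space of
solutions. The first space has a projective compactification $\BD$, with one
ideal point $[E,\vp]_\infty$ for each $\CS$ orbit on which $\det\vp\neq0$
\cite{Hau,dC}. The second has a compactification $\BH$ by limiting
configurations \cite{Tau,MSWW,Moc}. The convergence theorems of \cite{MSWW,Moc}
extend $\Xi$ to a map
\[
\BXi:\BD\longrightarrow\BH\ ,\qquad
\BXi[E,\vp]_\infty=\lim_{t\to+\infty}\Xi(E,t\vp)\ .
\]

He, Mazzeo, Na and Wentworth \cite{HMNW} discovered that $\BXi$ is not
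continuous. Our purpose is to give a short proof of the three theorems in their
introduction. We refer throughout to their text of April 2023, and make no claim
about later revisions.

Call a point of either compactification \emph{regular} if its quadratic
differential $q=\det\vp$ has simple zeros, and \emph{singular} otherwise. The
first theorem compares these two loci.

\begin{theorem}\label{thm:reg}
The map $\BXi$ is a homeomorphism between the regular loci of $\BD$ and $\BH$.
As a map between the singular loci it is not injective and not surjective.
\end{theorem}

For $q\neq0$, let $\MM_q\subset\MD$ be the Hitchin fiber, and let
$\BXi_q:\BDq\to\BHq$ be the part of $\BXi$ lying over the nonzero multiples of
$q$, ideal points included. We call $q$ \emph{reducible} if it is the square of a
holomorphic $1$-form, and we call a zero of $q$ even or odd according to its
order. The main theorem concerns the irreducible case.

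\begin{theorem}\label{thm:irr}
Let $q$ be irreducible, let $(E,\vp)\in\MM_q$, and let $r$ be the number of even
zeros of $q$ at which $\vp$ vanishes.
\begin{enumerate}
\item If $r=0$, then $\BXi$ is continuous at $[E,\vp]_\infty$. In particular,
$\BXi_q$ is continuous when all zeros of $q$ are odd.
\item If $r\geq1$, put $n=2^r-1$. There are sequences
$(E_i^k,\vp_i^k)\to(E,\vp)$ in $\MM_q$, $k=1,\dots,n$, such that the $n+1$ limits
\[
\xi=\lim_{t\to+\infty}\Xi(E,t\vp)\ ,\qquad
\eta^k=\lim_{i\to\infty}\BXi_q[E_i^k,\vp_i^k]_\infty
\]
exist and are pairwise distinct. Along sequences of interior points of $\BDq$
tending to $[E,\vp]_\infty$, the map $\BXi_q$ has uncountably many limits.
\item If $q$ has an even zero, then $r\geq1$ at some point of $\MM_q$, so
$\BXi_q$ is discontinuous.
\end{enumerate}
\end{theorem}

The strata $\MM_{q,D}$ used in \cite{HMNW} are indexed by the vanishing divisor
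$D$ of the Higgs field, so $n=n_D$ depends only on the stratum. Part (1) is
stronger than the corresponding assertion there, since it allows $q$ to vary. On
the other hand, \cite[Thm.\ 1.2]{HMNW} asserts a discontinuity for every $D\neq0$
once $q$ has an even zero. By part (1), this fails when $D$ lies entirely over odd
zeros (see Remark \ref{rem:odd}). Part (2) covers every other $D\neq 0$.

The same argument settles the reducible case.

\begin{theorem}\label{thm:red}
Let $q\neq0$ be reducible. The restriction of $\BXi_q$ to the stable locus is
continuous if $g=2$, or if $q$ vanishes at only one point. In all other cases it
is discontinuous.
\end{theorem}

Here too there is a correction: \cite[Thm.\ 1.3]{HMNW} asserts discontinuity
whenever $g\geq3$, but its proof uses a second zero. Differentials with a single
zero exist on every hyperelliptic curve.

The proofs in \cite{HMNW}, which are the only ones we know, rest on the structure
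of the singular fibers. They use compactified Jacobians and parabolic modules
\cite{Rego,Cook}, the classification of torsion free modules \cite{GK}, and the
stratifications of \cite{GO,Horn}. To pass from the boundary to the interior they
also use a rate of convergence along rays that is uniform in the Higgs bundle. We
replace all of this by two local observations. First, $\vp^2$ is scalar, so every
commutator $[\vp,X]$ anticommutes with $\vp$. If $X$ is holomorphic, the norm of
the commutator therefore obeys the maximum principle, and this bounds the
parabolic weights of any limit. Second, near an even zero $\vp$ is triangular,
and one can move a zero of its off-diagonal entry without changing $q$. This
changes the sign of the limiting holonomy. The only asymptotic results we quote
are the two that define $\BH$ and $\BXi$.

Several ingredients have earlier sources. The Bochner formula we use is a case of
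Simpson's formula for morphisms of harmonic bundles \cite{Sim}. Traceless
endomorphisms anticommuting with $\vp$ are equivalent to symmetric pairings of
the Higgs bundle. Nondegenerate pairings were used by Li and Mochizuki \cite{LM}
to estimate harmonic metrics, and by Mochizuki and Szab\'o \cite{MS} to prove
uniform convergence for families coming from line bundles on a smooth family of
curves; see also \cite{HHL} for convergence rates on singular fibers. Commutators
give pairings that may degenerate, but that vary continuously with any Higgs
bundle. Rescaling complex gauge transformations to obtain a nonzero limit is a
device of Donaldson \cite{Don}, and a version of it appears in \cite{Moc}.
Finally, the insight that the discontinuity is a jump of parabolic weights at
even zeros belongs to \cite{HMNW}.

Section \ref{sec:back} sets up notation and recalls the compactifications. The
bound on weights is proved in Section \ref{sec:bound}, and the deformation is
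constructed in Section \ref{sec:def}. The three theorems are deduced in Section
\ref{sec:map}.

\section{Background on Higgs bundles and limiting configurations}\label{sec:back}

This section describes limiting configurations by their weights and states the
two results that we quote.

\subsection{Higgs bundles and spectral curves}
Our Higgs bundles $(E,\vp)$ have rank two, traceless Higgs field, and
$\det E=\MO$. All Hermitian metrics on $E$ induce the standard metric on
$\det E$. A metric $h$ is \emph{harmonic} if $F_h+[\vp,\vp^\dagger]=0$, and
$\Xi(E,\vp)$ consists of the Chern connection of a harmonic metric together with
the Higgs field.

Suppose $q=\det\vp\neq0$. Let $Z$ be its zero set and
$\Sigma^\circ=\Sigma\setminus Z$. Let $\nu:S\to\Sigma$ be the \emph{normalized}
spectral curve, with involution $\sigma$ and tautological section $\omega$ of
$\nu^*K$, so that $\omega^2=-\nu^*q$ and $\sigma^*\omega=-\omega$. Put
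$S^\circ=\nu^{-1}(\Sigma^\circ)$. Let $L\subset\nu^*E$ be the line subbundle on
which $\vp$ acts by $\omega$; on $\sigma^*L$ it acts by $-\omega$. If $q$ is
irreducible, then $S$ is connected and $(E,\vp)$ is stable. If $q$ is reducible,
then $S$ consists of two copies $S_\pm$ of $\Sigma$, on which $L$ restricts to
subbundles $L_\pm\subset E$, and stability means $\deg L_\pm<0$.

Choose small disjoint coordinate discs $U_p=\{|z|\leq1\}$ centered at the points
$p\in Z$, and set
\[
n_p=\ord_pq\ ,\qquad d_p=\ord_p\vp\ ,\qquad w_p=\tfrac12n_p-d_p\geq0\ .
\]
Write $\vp=\Phi\,dz$. The value of $z^{-d_p}\Phi$ at $p$ is traceless and
nonzero, so it has a cyclic vector. Hence there is a holomorphic frame on $U_p$
in which
\begin{equation}\label{eq:frame}
\Phi=z^{d_p}\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad \ord_pa=2w_p\ .
\end{equation}
Over $U_p$ we have $\omega=z^{d_p}\mu\,dz$ with $\mu^2=a$, and $L$ and
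$\sigma^*L$ are generated by $v=(\mu,1)^T$ and $\sigma^*v=(-\mu,1)^T$. Thus
$|v\wedge\sigma^*v|\asymp|z|^{w_p}$, where $\asymp$ means that the ratio is
bounded above and below by positive constants. For reducible $q$ it follows that
\begin{equation}\label{eq:deg}
\deg L_++\deg L_-=-\sum_{p\in Z}w_p\ .
\end{equation}

\subsection{Decoupled metrics and weights}
A metric $h$ on $E|_{\Sigma^\circ}$ is \emph{decoupled} if it is flat and the
eigenlines of $\vp$ are orthogonal. We consider the growth condition
\begin{equation}\label{eq:growth}
|v|_h^2\asymp|z|^{w_p+\delta(x)}\quad\text{near each }x\in\nu^{-1}(p),\ p\in Z\ .
\end{equation}

\begin{definition}
A \emph{weight} for $(E,\vp)$ is a function $\delta:\nu^{-1}(Z)\to\mathbb{R}$
such that $\delta\circ\sigma=-\delta$ and, if $q$ is reducible,
\begin{equation}\label{eq:sum}
\sum_{x\in S_+}\delta(x)=\deg L_--\deg L_+\ .
\end{equation}
\end{definition}

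The point over an odd zero is fixed by $\sigma$, so every weight vanishes there.

\begin{lemma}\label{lem:weights}
A decoupled metric satisfying \eqref{eq:growth} exists if and only if $\delta$ is
a weight. It is unique if $q$ is irreducible, and unique up to reciprocal
constant factors on $L_\pm$ otherwise. Its holonomy around an even zero
$p=\nu(x)$ has trace
\begin{equation}\label{eq:hol}
2\cos\pi\bigl(w_p+\delta(x)\bigr)\ .
\end{equation}
\end{lemma}

\begin{proof}
A decoupled metric is the same as a flat metric on $L|_{S^\circ}$ with
$|v|\,|\sigma^*v|=|v\wedge\sigma^*v|$ for local sections $v$. This identity
forces $\delta\circ\sigma=-\delta$. Let $e_x$ be the ramification index of $\nu$.
By the solvability criterion for Poisson's equation, a flat metric on
$L|_{S^\circ}$ satisfying \eqref{eq:growth} exists exactly when
\[
\deg L+\tfrac12\sum_xe_x\bigl(w_{\nu(x)}+\delta(x)\bigr)=0
\]
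on each component of $S$. It is then unique up to a constant on each component.
The pairing $L\otimes\sigma^*L\to\MO$ vanishes to order $e_xw_{\nu(x)}$ at $x$.
So for $\delta\circ\sigma=-\delta$ the criterion is automatic if $S$ is
connected, and is \eqref{eq:sum} otherwise. The function
$\log(|v|\,|\sigma^*v|/|v\wedge\sigma^*v|)$ is bounded and harmonic on
$\Sigma^\circ$, hence constant, and rescaling makes it zero. Finally, by
\eqref{eq:growth} the two eigenlines have holonomies
$\exp(-\pi\sqrt{-1}(w_p\pm\delta(x)))$ around an even zero, and $w_p$ is an
integer there.
\end{proof}

\subsection{The two compactifications}
The space $\BD$ is compact, and it contains $\MD$ as an open set. If
$(E_i,\vp_i)\to(E,\vp)$ and $t_i\to+\infty$, then both $(E_i,t_i\vp_i)$ and
$[E_i,\vp_i]_\infty$ tend to $[E,\vp]_\infty$. Every sequence tending to an ideal
point has a subsequence of one of these two forms, for a suitable representative
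$(E,\vp)$ of the orbit.

A \emph{limiting configuration} over $q$ is a pair $(A,\psi)$ on the trivial
Hermitian bundle over $\Sigma^\circ$, where $A$ is a flat $\mathrm{SU}(2)$
connection and $\psi$ is a Higgs field with $\bar\partial_A\psi=0$,
$[\psi,\psi^\dagger]=0$ and $\det\psi=q$. Such pairs are taken up to unitary
gauge transformations on $\Sigma^\circ$ and multiplication of $\psi$ by $\CS$.
Convergence to $(A,\psi)$ means smooth convergence on compact subsets of
$\Sigma^\circ$, after gauge transformations and rescaling of the Higgs fields;
points of $\MH$ are also required to leave every compact set. The Hausdorff space
$\BH$ consists of the open set $\MH$ and the limiting configurations in its
closure.

A decoupled metric of weight $\delta$ defines a limiting configuration, which we
denote by $\Upsilon_\delta(E,\vp)$. For $p\in Z$, the trace of the holonomy of
the unitary connection along $\partial U_p$ is a continuous function $T_p$ on
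$\BHq$. For an even zero, its value at $\Upsilon_\delta(E,\vp)$ is
\eqref{eq:hol}.

\begin{theorem}[{\cite[Thm.\ 1.2]{Tau}, \cite[\S2]{Moc}}]\label{thm:cpt}
If $(E_i,\vp_i)\in\MD$, $\det\vp_i\to q\neq0$ and $t_i\to+\infty$, then a
subsequence of $\Xi(E_i,t_i\vp_i)$ converges to some limiting configuration over
$q$.
\end{theorem}

\begin{theorem}[{\cite[\S1.2]{Moc}}]\label{thm:moc}
If $(E,\vp)$ is stable and $q\neq0$, then $\Xi(E,t\vp)$ converges as
$t\to+\infty$ to $\Upsilon_{\dM}(E,\vp)$, for the following weight $\dM$. If $q$
is irreducible, $\dM=0$. If $q$ is reducible and $\deg L_+\leq\deg L_-$, then
\[
\dM(x)=\min\{w_p,(n_p+2)c\}\qquad\text{for }x\in S_+,\ p=\nu(x)\ ,
\]
where $c\geq0$ is chosen so that \eqref{eq:sum} holds. In particular, $\dM=0$ if
$\deg L_+=\deg L_-$.
\end{theorem}

This is the definition of $\BXi$ at stable ideal points. (At strictly polystable
points the harmonic metric does not depend on $t$.) Note that Theorem
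\ref{thm:cpt} does not identify the limit, and that Theorem \ref{thm:moc}
concerns a single ray.

\section{The maximum principle and the weights of a limit}\label{sec:bound}

In this section we bound all the limits of $\BXi$ at a stable ideal point.

\begin{lemma}\label{lem:sub}
Let $h$ be a harmonic metric for $(E,\Phi\,dz)$ on a disc, and let $Y$ be a
holomorphic endomorphism with $\Phi Y+Y\Phi=0$. Then
$\langle Y,Y\rangle=\mathrm{Tr}(YY^\dagger)$ is subharmonic.
\end{lemma}

\begin{proof}
The operator $P(X)=\Phi X+X\Phi$ has adjoint $P^*(X)=\Phi^\dagger X+X\Phi^\dagger$,
and expanding gives $[P,P^*]X=[[\Phi,\Phi^\dagger],X]$. Since
$\nabla_{\bar z}Y=0$ and $PY=0$, Hitchin's equation yields
$\nabla_{\bar z}\nabla_zY=[[\Phi,\Phi^\dagger],Y]=PP^*Y$. Therefore
\[
\partial_{\bar z}\partial_z\langle Y,Y\rangle
=\langle\nabla_zY,\nabla_zY\rangle+\langle P^*Y,P^*Y\rangle\geq0\ .\qedhere
\]
\end{proof}

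\begin{proposition}\label{prop:bound}
Let $(E,\vp)$ be stable with $\det\vp\neq0$, and let $\xi_i\to[E,\vp]_\infty$ in
$\BD$. Then a subsequence of $\BXi(\xi_i)$ converges to $\Upsilon_\delta(E,\vp)$
for some weight $\delta$, and there is a component $S'$ of $S$ such that
\[
\delta(x)\geq-d_{\nu(x)}\qquad\text{for all }x\in S'\cap\nu^{-1}(Z)\ .
\]
\end{proposition}

\begin{proof}
We pass to subsequences freely. If $\xi_i=[E_i,\vp_i]_\infty$, then by the
definition of $\BXi$ we can choose $t_i\geq i$ so large that
$\Xi(E_i,t_i\vp_i)$ and $\BXi(\xi_i)$ have the same subsequential limits. So we
may assume that $\xi_i=(E_i,t_i\vp_i)$ with $t_i\to+\infty$. Choose
representatives on one smooth bundle, with a fixed background metric, such that
$(\bar\partial_{E_i},\vp_i)\to(\bar\partial_E,\vp)$ smoothly.

Let $h_i$ be the harmonic metric of $(E_i,t_i\vp_i)$. By Theorem \ref{thm:cpt}
there are isometries $G_i$ from $(E_i,h_i)$ to the trivial Hermitian bundle,
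defined on sets exhausting $\Sigma^\circ$, that carry the Chern connection and
$\vp_i$ to pairs $(A_i,\psi_i)$ converging to a limiting configuration
$(A,\psi)$. We use operator norms, taken with respect to the background metric
unless indicated. Since $|\det G_i|=1$, we have $|G_i^{-1}|=|G_i|\geq1$. Let
$\Omega$ be the complement of the interiors of the discs $U_p$, and put
\[
M_i=\max_\Omega|G_i|\ .
\]

\emph{Step 1: an estimate across the zeros.}
Fix $p\in Z$ and write $d=d_p$, $w=w_p$. Since the $\bar\partial$-operators
converge, there are holomorphic frames of $E_i$ on $U_p$ converging smoothly to
the frame \eqref{eq:frame}. In these frames put
\[
Y_i=\left[\Phi_i,\begin{pmatrix}0&1\\0&0\end{pmatrix}\right],
\qquad\text{so that}\qquad
Y_i\to Y=z^d\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
As $\Phi_i^2$ is scalar, $Y_i$ anticommutes with $t_i\Phi_i$. On $\partial U_p$
we have $|Y_i|_{h_i}=|G_iY_iG_i^{-1}|=O(M_i^2)$. Lemma \ref{lem:sub} and the
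maximum principle give a constant $C$ with
\begin{equation}\label{eq:key}
|Y_i|_{h_i}\leq CM_i^2\qquad\text{on all of }U_p\ .
\end{equation}

\emph{Step 2: convergence of $G_i/M_i$.}
On a compact subset of $U_p\setminus\{p\}$, the endomorphisms $1$, $\Phi_i$,
$Y_i$, $\Phi_iY_i$ converge to a frame of $\mathrm{End}\,E$. Their conjugates by
$G_i$ are $O(M_i^2)$, by \eqref{eq:key} and the convergence of $\psi_i$.
Conjugation by $G_i$ has norm $|G_i|\,|G_i^{-1}|=|G_i|^2$, so $|G_i|=O(M_i)$ on
this subset. Thus $G_i/M_i$ is locally bounded on $\Sigma^\circ$. It is
holomorphic with respect to convergent $\bar\partial$-operators, so by elliptic
estimates we may assume that it converges smoothly on compact sets. The limit $G$
is holomorphic from $\bar\partial_E$ to $\bar\partial_A$, and satisfies
$G\vp=\psi G$ and $\max_\Omega|G|=1$.

\emph{Step 3: the limit comes from a decoupled metric on $E$.}
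In convergent local holomorphic eigenframes for $\vp_i$ and $\psi_i$, the matrix
of $G_i/M_i$ is diagonal with nowhere vanishing entries. By Hurwitz's theorem, on
each component of $S^\circ$ the map $G|_L$ vanishes either identically or
nowhere. Since $G\neq0$, there is a component $S'$ of $S$ such that $G|_L$
vanishes nowhere on $S'\cap S^\circ$.

If $M_i\to M<\infty$, put $G'=MG$. If $M_i\to\infty$, then $\det G=0$, so
$S'\neq S$ and $q$ is reducible. In that case each of the two Higgs bundles splits
over $\Sigma^\circ$ into mutually dual eigenlines. Let $G'$ be $G$ on the
eigenline belonging to $S'$, and the inverse transpose of this map on the other.
In both cases $G'$ is an isomorphism of Higgs bundles over $\Sigma^\circ$ with
$|\det G'|=1$. Hence $|u|_h=|G'u|$ defines a decoupled metric on $E$ whose
limiting configuration is $(A,\psi)$. On $S'$, the norm $|v|_h$ is a constant
multiple of $|Gv|$.

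\emph{Step 4: the growth of $h$.}
Work at a point of $S'$ over $U_p\setminus\{p\}$. Choose eigenvectors $u_i$ of
$\Phi_i$ converging to $\sigma^*v$. Then $Y_iu_i$ is an eigenvector for the
opposite eigenvalue, and $Y_iu_i\to Y\sigma^*v=z^dv$. The eigenlines of $\psi_i$
become orthogonal in the limit, so
\[
|Y_iu_i|_{h_i}\,|u_i|_{h_i}\longrightarrow|z|^d\,|v\wedge\sigma^*v|\ .
\]
By \eqref{eq:key},
$M_i^{-2}|Y_iu_i|_{h_i}^2\leq C\,|Y_iu_i|_{h_i}\,|u_i|_{h_i}$. Letting
$i\to\infty$ gives
\[
|z|^{2d}\,|Gv|^2\leq C\,|z|^d\,|v\wedge\sigma^*v|\ .
\]
So the harmonic function $\log|v|_h^2-(w-d)\log|z|$ is bounded above on a
punctured neighborhood of each $x\in S'\cap\nu^{-1}(p)$. By B\^ocher's theorem it
equals $\gamma\log|z|+O(1)$ with $\gamma\geq0$. This is \eqref{eq:growth} with
$\delta(x)=\gamma-d\geq-d$. On the other component, if there is one,
\eqref{eq:growth} follows from $|v|_h|\sigma^*v|_h=|v\wedge\sigma^*v|$. By Lemma
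\ref{lem:weights}, $\delta$ is a weight and $(A,\psi)=\Upsilon_\delta(E,\vp)$.
\end{proof}

\begin{remark}
When $(E_i,\vp_i)=(E,\vp)$ for all $i$, we may take $Y_i=\diag(-1,1)$, and the
proof gives $\delta\geq0$ on $S'$. For irreducible $q$ this forces $\delta=0$. So
the argument also proves the irreducible case of Theorem \ref{thm:moc}.
\end{remark}

\section{Deformations within a singular fiber}\label{sec:def}

We now realize integral weights as limits of $\BXi$ along the boundary.

\begin{proposition}\label{prop:def}
Let $(E,\vp)\in\MM_q$ be stable, $q\neq0$, and let $\delta$ be an integer valued
weight with $|\delta(x)|\leq d_{\nu(x)}$ for all $x$. There is a continuous path
$(E_\ep,\vp_\ep)$, $0\leq\ep<\ep_0$, of stable points of $\MM_q$, starting at
$(E,\vp)$, such that
\[
\lim_{\ep\to0^+}\BXi[E_\ep,\vp_\ep]_\infty=\Upsilon_\delta(E,\vp)\ .
\]
\end{proposition}

\begin{proof}
\emph{The path.} We make the following modification for every $x$ with
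$j=\delta(x)>0$. The zero $p=\nu(x)$ is even, so we may identify the sheet
through $x$ with $U_p$ and write $\omega=\lambda\,dz$ there. Choose a holomorphic
frame $e_1,e_2$ with $e_1\wedge e_2=1$ and with $e_1$ generating $L$ on this
sheet. Then
\[
\Phi=\begin{pmatrix}\lambda&b\\0&-\lambda\end{pmatrix},\qquad
d_p=\min\{\ord_p\lambda,\ord_pb\}\ .
\]
Replacing $e_2$ by $e_2+e_1$ changes $b$ to $b+2\lambda$, so we may assume that
$\ord_pb=d_p$. After shrinking $U_p$, we may also assume that $b$ has no other
zero.

For $0\leq\ep<1/8$, let $f=(1-\ep/z)^{j/2}$ be the principal branch on
$|z|>\ep$. In the frame $e_1^\ep=f^{-1}e_1$, $e_2^\ep=fe_2$, the Higgs field has
matrix
\[
\begin{pmatrix}\lambda&(z-\ep)^jz^{-j}b\\0&-\lambda\end{pmatrix}.
\]
This matrix is holomorphic on all of $U_p$, because $j\leq d_p$. Define
$(E_\ep,\vp_\ep)$ by removing the disc $|z|\leq\ep$ and extending $(E,\vp)$
across it by means of the frame $e_1^\ep,e_2^\ep$. Then $\det E_\ep=\MO$ and
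$\det\vp_\ep=q$. The gluing can be done on the fixed annulus $1/2<|z|<1$, where
$f$ depends holomorphically on $\ep$ and equals $1$ at $\ep=0$. So we have a
continuous path starting at $(E,\vp)$, and it is stable for small $\ep$.

\emph{The eigenlines.} On $U_p$ the eigenlines of $E$ are generated by
$v_+=e_1$ and $v_-=e_1-(2\lambda/b)e_2$. For $\ep>0$, those of $E_\ep$ are
generated by the nowhere vanishing sections
\[
v_+^\ep=e_1^\ep\ ,\qquad
v_-^\ep=(z-\ep)^je_1^\ep-z^j(2\lambda/b)\,e_2^\ep\ .
\]
Thus $w_p$ has increased to $w_p+j$, and on $|z|>\ep$ we have
\begin{equation}\label{eq:trans}
v_+^\ep=f^{-1}v_+\ ,\qquad v_-^\ep=z^jf\,v_-\ .
\end{equation}
Since $f$ has winding number zero, the modification lowers the degree of $L$ by
$j$ on the component containing $\sigma x$, and changes no other degree. If $q$
is reducible, \eqref{eq:sum} shows that the two eigenlines of $E_\ep$ have equal
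degree. In all cases, therefore, Theorem \ref{thm:moc} says that
$\BXi[E_\ep,\vp_\ep]_\infty$ is given by a decoupled metric $h_\ep$ of weight
$0$.

\emph{The limit.} Let $h$ be a decoupled metric of weight $\delta$ on $E$. Fix a
smooth function $\beta$ equal to $0$ for $|z|\leq1/4$ and to $1$ for
$|z|\geq1/2$. Define a metric $k_\ep$ on $E_\ep|_{\Sigma^\circ}$, with orthogonal
eigenlines, by taking $h$ outside the modified discs and setting
\[
|v_+^\ep|_{k_\ep}=|f|^{-\beta}\,|v_+|_h\ ,\qquad
|v_-^\ep|_{k_\ep}=|z|^j\,|f|^{\beta}\,|v_-|_h
\]
inside them. By \eqref{eq:trans} these definitions match, $k_\ep$ induces the
standard metric on the determinant, and $k_\ep\to h$ smoothly on compact subsets
of $\Sigma^\circ$. Moreover $|v_\pm^\ep|^2_{k_\ep}\asymp|z|^{w_p+j}$, which is
the growth of $h_\ep$. The curvature of $k_\ep$ is supported in the annuli
$1/4\leq|z|\leq1/2$, and it tends to zero with all derivatives.

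On the eigenline bundle over $S^\circ$, write $h_\ep=e^{u_\ep}k_\ep$. The
function $u_\ep$ is bounded and harmonic near the punctures, so it is smooth on
$S$, and $\Delta u_\ep\to0$ in $C^\infty(S)$. We may assume that $u_\ep$ has mean
zero on each component, for a $\sigma$-invariant area form. Indeed, this follows
from $\sigma^*u_\ep=-u_\ep$ if $S$ is connected, and otherwise we use the free
constant in Lemma \ref{lem:weights}. Hence $u_\ep\to0$ in $C^\infty(S)$, and
$h_\ep\to h$ smoothly on compact subsets of $\Sigma^\circ$.
\end{proof}

\section{The compactified Kobayashi--Hitchin map}\label{sec:map}

We now deduce the theorems of the Introduction from Propositions
\ref{prop:bound} and \ref{prop:def}. Since $\Xi$ is a homeomorphism, continuity
is in question only at ideal points.

\subsection{Irreducible fibers}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
(1) Let $\xi_i\to[E,\vp]_\infty$, and let $\delta$ be a weight given by
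Proposition \ref{prop:bound}. Since $S$ is connected, the inequality there holds
at both $x$ and $\sigma x$, so $|\delta(x)|\leq d_{\nu(x)}$. If $r=0$, then
$\delta$ vanishes over the even zeros, and it always vanishes over the odd ones.
So for every such sequence, a subsequence of $\BXi(\xi_i)$ converges to
$\Upsilon_0(E,\vp)=\BXi[E,\vp]_\infty$. This proves continuity.

(2) Let $R$ be the set of the $r$ even zeros at which $\vp$ vanishes. For each
$I\subset R$, choose a weight $\delta_I$ with values $1$ and $-1$ over each point
of $I$ and value $0$ elsewhere. By \eqref{eq:hol}, for $p\in R$,
\[
T_p\bigl(\Upsilon_{\delta_I}(E,\vp)\bigr)=
\begin{cases}-2(-1)^{w_p}\ ,&p\in I\ ,\\ \phantom{-}2(-1)^{w_p}\ ,&p\notin I\ .\end{cases}
\]
So these $2^r$ limiting configurations are pairwise distinct. The empty set gives
$\xi$, and Proposition \ref{prop:def} realizes the other $2^r-1$ as the limits
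$\eta^k$.

For the last assertion, fix $p\in R$ and $\tau\in(-2,2)$, and let
$(E_\ep,\vp_\ep)$ be the path for $I=\{p\}$. For small $\ep>0$, the values of
$T_p$ at $\BXi[E,\vp]_\infty$ and $\BXi[E_\ep,\vp_\ep]_\infty$ lie on opposite
sides of $\tau$. The same is then true at $\Xi(E,t\vp)$ and
$\Xi(E_\ep,t\vp_\ep)$ for some $t>1/\ep$. By the intermediate value theorem,
$T_p(\Xi(E_{\ep'},t\vp_{\ep'}))=\tau$ for some $\ep'\in(0,\ep)$. As $\ep\to0$,
the points $(E_{\ep'},t\vp_{\ep'})$ tend to $[E,\vp]_\infty$. By Theorem
\ref{thm:cpt}, a sequence of their images converges to a limiting configuration
with $T_p=\tau$.

(3) Let $B=\sum B_p\,p$ be a divisor of even degree with $0\leq B\leq\Div(q)$.
Choose a line bundle $N$ with $N^2=K(-B)$, and a section $s$ of $N^{-2}K$ with
divisor $B$. Then
\begin{equation}\label{eq:example}
E=N\oplus N^{-1}\ ,\qquad\vp=\begin{pmatrix}0&-q/s\\ s&0\end{pmatrix}
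\end{equation}
is a point of $\MM_q$ with $d_p=\min\{B_p,n_p-B_p\}$. Given an even zero $p$,
take $B=p+p'$ if there is another zero $p'$. Otherwise $n_p=4g-4\geq4$, and we
take $B=2p$. In both cases $d_p\geq1$.
\end{proof}

\begin{remark}\label{rem:odd}
The case $r=0$ does occur with $D\neq0$ and an even zero present. If $g\geq5$ and
$p\neq p'$, then $K^2(-3p-2p')$ has degree at least $2g$ and so has no base
points. Hence some $q$ has $n_p=3$ and $n_{p'}=2$. For $B=2p$, the Higgs field
\eqref{eq:example} vanishes at $p$ and nowhere else.
\end{remark}

\begin{remark}
The limits listed in \cite[\S6.3]{HMNW} correspond to the $\prod_{p\in R}(d_p+1)$
weights with $|\delta|\leq d_p$ and $\delta\equiv d_p\pmod2$ over each even zero
$p$. Proposition \ref{prop:def} recovers all of them. They need not be distinct,
which is why we count only limits that are separated by holonomy. Indeed, a gauge
equivalence between the configurations of weights $\delta$ and $\delta'$ acts on
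$L|_{S^\circ}$ by a nowhere vanishing holomorphic function $F$ with
$|F|^2\asymp|z|^{\delta-\delta'}$. By Lemma \ref{lem:weights}, one exists exactly
when $\frac12(\delta-\delta')$ is a principal divisor on $S$. For an example, let
$\Sigma$ be the curve $y^2=Q(s)$, with $\deg Q=2g+1$, $g\geq3$ and
$Q(\pm1)\neq0$. Then $q=(1-s^2)\,ds^2/y^2$ has a zero of order $4g-8$ at
infinity, and $F=s+\sqrt{s^2-1}$ identifies the weights $2$ and $-2$ there.
\end{remark}

\subsection{Reducible fibers}
We use the following standard Higgs bundles.

\begin{example}\label{ex:red}
Let $q=-\omega^2$ with $\omega\in H^0(K)$, and let $W=\sum w_p\,p$ be a divisor
with $0\leq W\leq\Div(\omega)$. Choose line bundles with
$L_+\otimes L_-=\MO(-W)$, generators $v_\pm$ on each $U_p$, and constants
$\kappa_p\in\CS$. Let $E$ equal $L_+\oplus L_-$ on $\Sigma^\circ$ and be
generated on $U_p$ by
\[
v_+\qquad\text{and}\qquad z^{-w_p}(v_+-\kappa_pv_-)\ .
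\]
Then $\det E=\MO$, and $\vp=\diag(\omega,-\omega)$ is holomorphic on $E$ because
$W\leq\Div(\omega)$. The $L_\pm$ are subbundles of $E$, and the numbers $w_p$
agree with those of Section \ref{sec:back}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Let $(E,\vp)\in\MM_q$ be stable. For continuity at $[E,\vp]_\infty$, it suffices
to show that the weight in Proposition \ref{prop:bound} must be $\dM$. If $q$
vanishes at only one point, then by \eqref{eq:sum} there is only one weight. If
$g=2$, then \eqref{eq:deg} reads $\deg L_++\deg L_-=-2+\sum d_p$, so stability
forces $\deg L_\pm=-1$ and $d_p=0$ for all $p$. The values of $\delta$ on $S'$
are then nonnegative and sum to zero. Hence $\delta=0=\dM$.

Now suppose that $g\geq3$ and that $q$ has zeros $p\neq p'$. In Example
\ref{ex:red}, take
\[
W=\Div(\omega)-p\ ,\qquad\deg L_+=1-g\ ,\qquad\deg L_-=2-g\ .
\]
The resulting $(E,\vp)$ is stable, with $d_p=1$ and $w_{p'}>0$. Let $\delta$ be
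$\pm1$ at the point of $S_\pm$ over $p$, and $0$ elsewhere. This is a weight, so
by Proposition \ref{prop:def}, $\Upsilon_\delta(E,\vp)$ is a limit of $\BXi_q$
along stable points tending to $[E,\vp]_\infty$. The values of $\dM$ on $S_+$ are
nonnegative and sum to $1$. Thus $c>0$ in Theorem \ref{thm:moc}, and
$0<\dM(x')\leq1$ at the point $x'\in S_+$ over $p'$. Since $\delta(x')=0$, formula
\eqref{eq:hol} shows that $T_{p'}$ separates $\Upsilon_\delta(E,\vp)$ from
$\BXi[E,\vp]_\infty$.
\end{proof}

\subsection{The regular and singular loci}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Theorem \ref{thm:irr}(1), $\BXi$ is continuous at every regular point. Suppose
two regular ideal points have the same image. After rescaling one Higgs field,
they lie over the same $q$, and their eigenline bundles are holomorphically
isometric over $S^\circ$. Generators of both satisfy $|v|^2\asymp|z|^{1/2}$, so
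the isometry extends to an isomorphism over $S$. On a smooth spectral curve the
eigenline bundle determines the Higgs bundle \cite{BNR}. This proves injectivity
on the regular locus.

Next let $\eta$ be a regular ideal point of $\BH$, and suppose
$\BXi(\xi_i)\to\eta$. Such sequences exist, because $\MH$ is dense. Any
subsequential limit $\xi$ of $\xi_i$ in the compact space $\BD$ is an ideal point
with the same quadratic differential as $\eta$, up to scale. So $\xi$ is regular,
and $\BXi(\xi)=\eta$ by continuity. This proves surjectivity. By injectivity $\xi$
is unique, so $\xi_i\to\xi$, and the inverse is continuous.

For the singular locus, take $\omega$ with simple zeros in Example \ref{ex:red},
with $W=\Div(\omega)$ and fixed $L_\pm$ of degree $1-g$. The resulting Higgs
bundles are stable with $\dM=0$, and the decoupled metric of weight $0$ does not
depend on the $\kappa_p$. An isomorphism between two of them acts on $L_\pm$ by
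constants, so it multiplies all the $\kappa_p$ by one factor. As there are at
least two zeros, we obtain infinitely many points of $\MM_q$ with the same
limiting configuration. A $\CS$ orbit meets $\MM_q$ at most twice, so $\BXi$ is
not injective.

Finally, let $q$ be the square of a nonzero section of $K\otimes J$, where $J$ is
a nontrivial line bundle with $J^2=\MO$. Then $q$ is irreducible and has an even
zero $p$. By Theorem \ref{thm:irr}(3) and the proof of part (2), $\BH$ contains a
limiting configuration over $q$ with $T_p=0$. By Theorem \ref{thm:moc} and
\eqref{eq:hol}, every limiting configuration over $q$ in the image of $\BXi$ has
$T_p=\pm2$. So $\BXi$ is not surjective.
\end{proof}

\end{document}
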